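\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Existence of Envy-Free Allocations\\ under Dissimilar Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider $n$ agents with additive valuations, divided into $d$ groups of identical agents, who share indivisible goods of $t$ types. Gagushin, Mertzanidis, and Psomas~\cite{GMP} gave an explicit number of copies per type beyond which an envy-free allocation exists, subject to a divisibility condition. Their proof rounds a vertex of a linear program in three phases, using a bound for the Frobenius coin problem, and then compares two normalizations of the valuations.

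We give a self-contained proof of about one page, which yields a smaller threshold on every instance. It uses only B\'ezout's identity and one variance computation. The argument also applies to chores. A separate refinement gives a threshold within a factor $O(\sqrt{\log d})$ of the lower bound known for two groups.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

An allocation is \emph{envy-free} if every agent likes her own bundle at least as much as anyone else's. With indivisible goods this may be impossible, as it is when several agents compete for a single good. One may hope that the obstruction disappears when every good is plentiful.

Gorantla et al.~\cite{GMV} showed that it does. In their model, $n$ agents form $d$ groups of sizes $n_1\le\dots\le n_d$, the members of a group share an additive valuation, and no two groups have proportional valuations. There are $t$ types of goods, and the number of copies of each type is a multiple of $g=\gcd(n_1,\dots,n_d)$. They proved that some finite number $\mu$ of copies per type guarantees an envy-free allocation. They bounded $\mu$ when $d=2$ or $t=2$, and asked for a general bound.

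The main theorem of Gagushin et al.~\cite[Theorem~3]{GMP} answers this question. It states that one can take
\begin{equation}\label{eq: old bound}
\mu=\frac{4n\bigl(d^2+t(\theta+n+n_d-d-1)\bigr)}{\eta},
\end{equation}
where $\theta=g(n_1/g-1)(n_d/g-1)$, and $\eta$ is the least squared distance between the $\ell_2$-normalized valuations of two groups. For groups of size one, this equals $4n^3/\eta$, however large $t$ is.

In this paper, we give a short proof of that theorem.

\subsection{Our Contributions}

Let $r\le\min\{d,t\}$ be the dimension of the span of the valuations. We prove in Theorem~\ref{thm: main} that one can take
\[
\mu=\frac{2n^2}{g}\left(\frac{\sqrt r}{\eta}+1\right).
\]
This never exceeds~\eqref{eq: old bound}, so the theorem of~\cite{GMP} follows with its exact constants (Theorem~\ref{thm: GMP}). The whole proof is in Section~\ref{sec: main}. It is constructive, has no case distinction, and invokes no result on fair division.

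We also give two extensions, neither of which is needed for the main proof.

\paragraph{Chores.} The same argument gives a threshold for chores in terms of the Kullback--Leibler (KL) divergence (Theorem~\ref{thm: chores}). It improves the corresponding asymptotic bound of~\cite{GMP}.

\paragraph{A nearly tight bound for goods.} Let $\delta$ be the least angle between the valuations of two groups. The gap between the upper bound $O(tn^3/(g\delta^2))$ of~\cite{GMP} and the two-group lower bound $\Omega(n^2/(g\delta))$ of~\cite{GMV} is left open in~\cite{GMP}. Using an arithmetic lemma from~\cite{GMV}, we show that $\mu\in O(n^2\sqrt{\log d}/(g\delta))$ (Theorem~\ref{thm: angle}).

\subsubsection*{Our Techniques}

The proof in~\cite{GMP} has four steps. First, its \textsc{Relative Norm} mechanism gives each group a fractional bundle equal to a multiple of the group's normalized valuation plus a term common to all groups. Second, a linear program replaces this allocation by one in which few items are split between groups. Third, a three-phase procedure withdraws items until Brauer's bound for the Frobenius problem~\cite{Brauer} allows them to be reassigned. Fourth, two further lemmas compare distances between valuations normalized over all copies with distances between valuations normalized over types.

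We keep the idea of the first step and avoid the other three by settling divisibility \emph{before} rounding. Envy depends only on differences between bundles. We may therefore choose provisional bundles with any total, even with negative entries, provided that the leftover items can be split equally among all $n$ agents. By B\'ezout's identity, the leftover is divisible by $n$ whenever each provisional bundle lies in a certain residue class modulo $n/g$, which can be fixed in advance.

Once these classes are fixed, \emph{each group can be rounded on its own}. We round a multiple of its normalized valuation to its class, coordinate by coordinate, at random. A variance computation bounds the resulting change in value in terms of $r$ rather than $t$. The construction works with types throughout, so a single normalization suffices.

\paragraph{Future Directions.} We do not know whether the factor $\sqrt{\log d}$ in Theorem~\ref{thm: angle} is necessary. Also, our argument needs many copies of each type. It does not reprove the auxiliary criterion of~\cite[Theorem~2]{GMP} for items of small value, or that paper's results on cake cutting and proportionality.

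\subsection{Related Work}

\paragraph{Items with many copies.} The closest work is~\cite{GMP}. From it we take the use of $\ell_2$-normalized valuations as bundles, together with identity~\eqref{eq: gap}. Passing to differences of bundles, which turns completeness into a congruence modulo $n$, is due to Gorantla et al.~\cite{GMV}; Lemma~\ref{lem: feasibility} is a symmetric form of their reduction. Garg et al.~\cite{GNS} also study this model, as an application of a truthful mechanism with logarithmic shares. They round type by type and then, like~\cite{GMP}, repair the result by withdrawing items in multiples of the group sizes. Our main proof has no repair step. We know of no earlier proof of the bound~\eqref{eq: old bound} other than the original one.

\paragraph{Scoring rules and randomized rounding.} Identity~\eqref{eq: gap} and its analogue for chores say that the spherical and logarithmic scoring rules are strictly proper~\cite{GR}. Freeman et al.~\cite{FWVP} use proper scoring rules to allocate divisible goods without envy. Deducing exact envy-freeness from an expected advantage by concentration is common in stochastic fair division~\cite{DGKPS,GNS}. Lemma~\ref{lem: rounding} is the textbook argument for balancing vectors~\cite[Section~2.4]{AS}, applied to a shifted lattice. What we add is the observation that fixing residues first makes this lemma sufficient.

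\section{Preliminaries}\label{sec: prelims}

There are $d\ge2$ groups of agents, of sizes $1\le n_1\le\dots\le n_d$. We write
\[
n=\sum_{i\in[d]}n_i,\qquad g=\gcd(n_1,\dots,n_d),\qquad \theta=g\Bigl(\frac{n_1}{g}-1\Bigr)\Bigl(\frac{n_d}{g}-1\Bigr)\ge0 .
\]
There are $k_z$ copies of each item type $z\in[t]$, and $\kb=(k_1,\dots,k_t)$. The items are goods, except in Section~\ref{sec: chores}. Each group $i$ has a nonzero vector $v_i\in\R^t_{\ge0}$, which lists its value for one copy of each type. Its \emph{normalized valuation} is $u_i=v_i/\norm{v_i}_2\in[0,1]^t$.

\paragraph{Allocations.} An \emph{allocation} consists of vectors $A_1,\dots,A_d\in\Z^t_{\ge0}$ with $\sum_i n_iA_i=\kb$. Every agent in group $i$ receives the bundle $A_i$. Thus, as in~\cite{GMP}, allocations are integral, complete, and identical within each group.

\paragraph{Fairness.} An allocation is \emph{envy-free} if $\ip{v_i}{A_i}\ge\ip{v_i}{A_j}$ for all $i\ne j$. Equivalently, $\ip{u_i}{A_i-A_j}\ge0$ for all $i\ne j$.

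\paragraph{Distances.} Let $\eta=\min_{i\ne j}\norm{u_i-u_j}_2^2$, and let $r$ be the dimension of the span of $u_1,\dots,u_d$. Since the $u_i$ are unit vectors, for $i\ne j$ we have
\begin{equation}\label{eq: gap}
\ip{u_i}{u_i-u_j}=1-\ip{u_i}{u_j}=\tfrac12\norm{u_i-u_j}_2^2\ge\eta/2 .
\end{equation}
As $\ip{u_i}{u_j}\ge0$, this shows that $\eta\le2$. Two distinct nonnegative unit vectors are linearly independent, so $2\le r\le\min\{d,t\}$ whenever $\eta>0$.

\section{Multiplicities Under Which Envy-Free Allocations Exist}\label{sec: main}

We begin with the allocation rule. Given provisional bundles $B_1,\dots,B_d\in\Z^t$, each agent in group $i$ receives $B_i$ and an equal share of what is left:
\begin{equation}\label{eq: rule}
A_i=B_i+\frac1n\Bigl(\kb-\sum_{j\in[d]}n_jB_j\Bigr).
\end{equation}
Note that $A_i-A_j=B_i-B_j$. The first lemma says when this rule is feasible.

\begin{lemma}\label{lem: feasibility}
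Suppose that $\sum_j n_jB_j\equiv\kb\pmod n$, that all entries of $B_1,\dots,B_d$ lie in an interval of length $W$, and that $k_z\ge nW$ for all $z\in[t]$. Then~\eqref{eq: rule} defines an allocation.
\end{lemma}

\begin{proof}
We have $\sum_i n_iA_i=\kb$ by construction, and the congruence makes each $A_i$ integral. Finally, $A_{i,z}=\frac{k_z}{n}+\sum_j\frac{n_j}{n}(B_{i,z}-B_{j,z})\ge\frac{k_z}{n}-W\ge0$.
\end{proof}

The second lemma rounds a single vector to a prescribed residue class.

\begin{lemma}\label{lem: rounding}
Let $V\subseteq\R^t$ be a subspace of dimension $r$, let $q$ be a positive integer, and let $a\in\Z^t$. For every $y\in\R^t$ there is a vector $e$ such that $y+e\in a+q\Z^t$, $\norm{e}_\infty\le q$, and
\[
|\ip{u}{e}|\le q\sqrt r/2\qquad\text{for all $u\in V$ with $\norm{u}_2\le1$.}
\]
\end{lemma}

\begin{proof}
Independently for each $z$, round $y_z$ up or down to the progression $a_z+q\Z$, with probabilities that preserve its mean, and call the result $y_z+e_z$. Then $e_z$ has mean zero and lies in an interval of length $q$, so $|e_z|\le q$ and $\EE[e_z^2]\le q^2/4$. Let $P$ be the orthogonal projection onto $V$, and let $f_1,\dots,f_r$ be an orthonormal basis of $V$. By independence,
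\[
\EE\,\norm{Pe}_2^2=\sum_{s=1}^r\EE\,\ip{f_s}{e}^2=\sum_{s=1}^r\sum_{z=1}^t f_{s,z}^2\,\EE[e_z^2]\le\frac{rq^2}{4}.
\]
Fix an outcome with $\norm{Pe}_2\le q\sqrt r/2$. For $u$ as in the statement, $|\ip{u}{e}|=|\ip{u}{Pe}|\le\norm{Pe}_2$.
\end{proof}

Together, the two lemmas give our threshold.

\begin{theorem}\label{thm: main}
Assume $\eta>0$. If $k_z\ge\frac{2n^2}{g}\bigl(\frac{\sqrt r}{\eta}+1\bigr)$ and $g\mid k_z$ for all $z\in[t]$, then an envy-free allocation exists.
\end{theorem}

\begin{proof}
Set $q=n/g$ and $L=2q\sqrt r/\eta$, so that the hypothesis reads $k_z\ge n(L+2q)$. Since $g$ divides every $k_z$, B\'ezout's identity gives vectors $a_1,\dots,a_d\in\Z^t$ with $\sum_i n_ia_i=\kb$. For each group $i$, apply Lemma~\ref{lem: rounding} with $V=\operatorname{span}(u_1,\dots,u_d)$, $a=a_i$, and $y=Lu_i$, to obtain
\[
B_i=Lu_i+e_i\in a_i+q\Z^t .
\]
Each vector $n_i(B_i-a_i)$ is divisible by $gq=n$, so $\sum_i n_iB_i\equiv\kb\pmod n$. All entries of the $B_i$ lie in $[-q,L+q]$. By Lemma~\ref{lem: feasibility}, rule~\eqref{eq: rule} defines an allocation. It is envy-free because, by~\eqref{eq: gap} and Lemma~\ref{lem: rounding}, for all $i\ne j$,
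\[
\ip{u_i}{A_i-A_j}=L\ip{u_i}{u_i-u_j}+\ip{u_i}{e_i}-\ip{u_i}{e_j}\ge\frac{L\eta}{2}-q\sqrt r=0.\qedhere
\]
\end{proof}

The main theorem of Gagushin et al.\ follows by comparing thresholds.

\begin{theorem}[{\cite[Theorem~3]{GMP}}]\label{thm: GMP}
Assume $d\ge2$ and $\eta>0$. If
\[
k_z\ge\frac{4n\bigl(d^2+t(\theta+n+n_d-d-1)\bigr)}{\eta}
\]
and $g\mid k_z$ for all $z\in[t]$, then an envy-free allocation exists.
\end{theorem}

\begin{proof}
Since $r\le\min\{d,t\}$ and $\theta+n_d-1\ge0$,
\[
d^2+t(\theta+n+n_d-d-1)\ \ge\ rd+r(n-d)\ =\ rn .
\]
Since $\eta\le2\le r$, we have $2r\ge\sqrt r+\eta$. Hence $k_z\ge4n^2r/\eta\ge2n^2(\sqrt r/\eta+1)$, and Theorem~\ref{thm: main} applies.
\end{proof}

In particular, when $d=n$, Theorem~\ref{thm: main} needs $O(n^{5/2}/\eta)$ copies for any $t$, compared with $4n^3/\eta$ in~\cite{GMP}.

The construction can be made deterministic. In Lemma~\ref{lem: rounding}, choose the coordinates of $e$ in order, each time taking the value that minimizes $\norm{P(e_1,\dots,e_z,0,\dots,0)}_2^2$. This quantity differs from the conditional expectation of $\norm{Pe}_2^2$ by a term that does not depend on the choices, so the conditional expectation never increases. Euclid's algorithm supplies the vectors $a_i$. The allocation is therefore found with a number of arithmetic operations, including floors and square roots, that is polynomial in $d$, $t$, and $\log n$.

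\section{Extensions}

Both extensions keep rule~\eqref{eq: rule} and change the provisional bundles.

\subsection{Envy-free Allocations of Chores}\label{sec: chores}

Here each group $i$ has a cost vector $c_i\in\R^t_{>0}$, and we set $p_i=c_i/\norm{c_i}_1$. An allocation is envy-free if $\ip{p_i}{A_j-A_i}\ge0$ for all $i\ne j$. Let $r$ be the dimension of the span of $p_1,\dots,p_d$, and let
\[
\Lambda=\max_{i,z}\ln\frac1{p_{i,z}},\qquad
\kappa=\min_{i\ne j}D_{KL}(p_i\,\|\,p_j)=\min_{i\ne j}\sum_{z\in[t]}p_{i,z}\ln\frac{p_{i,z}}{p_{j,z}} .
\]
We use logarithmic shares, as does the \textsc{Log-Relative Norm} mechanism of~\cite{GMP}.

\begin{theorem}\label{thm: chores}
Assume $\kappa>0$. If $k_z\ge\frac{n^2}{g}\bigl(\frac{\Lambda\sqrt r}{\kappa}+2\bigr)$ and $g\mid k_z$ for all $z\in[t]$, then an envy-free allocation of the chores exists.
\end{theorem}

\begin{proof}
Let $y_{i,z}=\ln(1/p_{i,z})\in[0,\Lambda]$, so that $\ip{p_i}{y_j-y_i}=D_{KL}(p_i\,\|\,p_j)\ge\kappa$ for $i\ne j$. Take $q$ and $a_1,\dots,a_d$ as in the proof of Theorem~\ref{thm: main}, and set $L=q\sqrt r/\kappa$. Lemma~\ref{lem: rounding}, with $V=\operatorname{span}(p_1,\dots,p_d)$, gives vectors $B_i=Ly_i+e_i\in a_i+q\Z^t$ with entries in $[-q,L\Lambda+q]$. As before, $\sum_i n_iB_i\equiv\kb\pmod n$, and the hypothesis reads $k_z\ge n(L\Lambda+2q)$. So Lemma~\ref{lem: feasibility} applies. Since $\norm{p_i}_2\le1$, we have $\ip{p_i}{A_j-A_i}\ge L\kappa-q\sqrt r=0$ for all $i\ne j$.
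\end{proof}

As $\kappa\le\Lambda$, this threshold is $O(n^2\Lambda\sqrt r/(g\kappa))$. The bound stated in~\cite{GMP} is $O\bigl(\frac{tn^3}{g\kappa}(\Lambda+\ln\frac{tn^3}{g\kappa})\bigr)$.

\subsection{A Nearly Tight Bound for Goods}\label{sec: angle}

We return to goods. Let $\rho_{i,j}\in[0,\pi/2]$ be the angle between $u_i$ and $u_j$, and assume that $\delta=\min_{i\ne j}\rho_{i,j}>0$. The advantage in~\eqref{eq: gap} is quadratic in $\delta$. We first find vectors for which it is linear.

\begin{lemma}\label{lem: linear gap}
There are $y_1,\dots,y_d\in\R^t$ with $\norm{y_i}_\infty\le d-1$ and $\ip{u_i}{y_i-y_j}\ge\sin\delta$ for all $i\ne j$.
\end{lemma}

\begin{proof}
The projection of $u_i$ onto the hyperplane $u_\ell^\perp$ has length $\sin\rho_{i,\ell}$. For $i\ne\ell$, let $h_{i,\ell}$ be the unit vector in the direction of this projection, and let $h_{\ell,\ell}=0$. Every $h_{j,\ell}$ lies in the unit ball of $u_\ell^\perp$, so
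\[
\ip{u_i}{h_{j,\ell}}\le\sin\rho_{i,\ell}=\ip{u_i}{h_{i,\ell}}\qquad\text{for all $i,j,\ell\in[d]$.}
\]
Let $y_i=\sum_\ell h_{i,\ell}$, a sum of $d-1$ unit vectors. In $\ip{u_i}{y_i-y_j}=\sum_\ell\ip{u_i}{h_{i,\ell}-h_{j,\ell}}$, every term is nonnegative, and the term $\ell=j$ equals $\sin\rho_{i,j}\ge\sin\delta$.
\end{proof}

These vectors may be about $d$ times longer than the $u_i$. We compensate with rounding errors that are about $d$ times smaller. For this we use the following fact, stated in~\cite[Section~2.1]{GMV} and proved in an appendix there, with credit to earlier work. Let $G=g\Z/n\Z$ be the group of multiples of $g$ modulo $n$, and let $R=7n/(gd)$. Since $n\ge gd$, we have $R\ge7$.

\begin{lemma}[\cite{GMV}]\label{lem: small residues}
For every $s\in G$ there is a vector $Y(s)\in\Z^d$ with $\norm{Y(s)}_\infty\le R$ and $\sum_i n_iY_i(s)\equiv s\pmod n$.
\end{lemma}

A random shift, familiar from the self-correction of linear functions~\cite{BLR}, turns these vectors into corrections of mean zero. We can then apply Hoeffding's inequality~\cite{Hoeffding}: if $X_1,\dots,X_t$ are independent, $\EE X_z=0$, and $|X_z|\le w_z$, then $\PP[\sum_z X_z\le-\lambda]\le\exp(-\lambda^2/(2\sum_z w_z^2))$ for all $\lambda>0$.

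\begin{theorem}\label{thm: angle}
If $k_z\ge\frac{168\,n^2\sqrt{\ln d}}{g\sin\delta}$ and $g\mid k_z$ for all $z\in[t]$, then an envy-free allocation exists.
\end{theorem}

\begin{proof}
Set $\lambda=12R\sqrt{\ln d}$ and $L=\lambda/\sin\delta$. Then $L\ge3R$, and the hypothesis reads $k_z\ge2ndL$. Fix vectors $y_i$ as in Lemma~\ref{lem: linear gap} and $Y(s)$ as in Lemma~\ref{lem: small residues}.

Do the following independently for each type $z$. Round each $Ly_{i,z}$ up or down to a random integer $b_{i,z}$ with mean $Ly_{i,z}$. Let $s_z\in G$ be the residue of $k_z-\sum_i n_ib_{i,z}$ modulo $n$. Draw $\sigma_z\in G$ uniformly, independently of the $b_{i,z}$, and set
\[
B_{i,z}=b_{i,z}+Y_i(\sigma_z+s_z)-Y_i(\sigma_z).
\]
In every outcome, $\sum_i n_iB_i\equiv\kb\pmod n$, and $e_i=B_i-Ly_i$ satisfies $\norm{e_i}_\infty\le2R+1\le3R$. Hence $\norm{B_i}_\infty\le(d-1)L+3R\le dL$, and Lemma~\ref{lem: feasibility} shows that~\eqref{eq: rule} is an allocation.

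Conditioned on the $b_{i,z}$, both $\sigma_z+s_z$ and $\sigma_z$ are uniform on $G$, so $\EE e_{i,z}=0$. For $i\ne j$, the quantity $\ip{u_i}{e_i-e_j}$ is therefore a sum over $z$ of independent terms of mean zero and absolute value at most $6Ru_{i,z}$. By Hoeffding's inequality,
\[
\PP\bigl[\ip{u_i}{e_i-e_j}\le-\lambda\bigr]\le\exp\bigl(-\lambda^2/(72R^2)\bigr)=d^{-2}.
\]
There are fewer than $d^2$ such events, so some outcome avoids them all. In that outcome, $\ip{u_i}{A_i-A_j}\ge L\sin\delta-\lambda=0$ for all $i\ne j$.
\end{proof}

Since $\sin\delta\ge2\delta/\pi$, Theorem~\ref{thm: angle} gives $\mu\in O(n^2\sqrt{\log d}/(g\delta))$ for all $d\ge2$ and all $t$. For $d=2$, this removes the factor $\sqrt t$ from the upper bound $O(n^2\sqrt t/(g\delta))$ of~\cite{GMV} and matches their lower bound $\Omega(n^2/(g\delta))$.

\end{document}
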